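# Simplifying the Levi degeneracies of compact real hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Chern and Moser [CM] attached a complete set of biholomorphic invariants to each Levi nondegenerate point of a real-analytic hypersurface. On a compact hypersurface, such points often cannot be the only ones. A compact connected Levi nondegenerate hypersurface in $\mathbb C^{n+1}$ is strictly pseudoconvex, and this restricts the topology of the domain it bounds.

The mildest alternative is Webster's *generic Levi degeneracy* [We]. This is a point where the Levi form has a one-dimensional null space on which the differential of the Levi determinant does not vanish. Ebenfelt [E] solved the equivalence problem at such points by means of a formal normal form, which is explicit when the Levi form is semidefinite. A convergent normal form was later found by Kossovskiy and Zaitsev [KZ].

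In this paper we ask which degeneracies a compact hypersurface is forced to have, and when these normal forms can cover all of its points. General position is not enough for this. Non-generic degeneracies persist under smooth small perturbations, and so do points of Levi corank two. What transversality gives was worked out by Baouendi, Rothschild and Zaitsev [BRZ], who approximate any hypersurface by finitely nondegenerate ones. In $\mathbb C^2$ they reach order three, and they show that order two, where all degeneracies are generic, cannot be reached by smooth small perturbations.

We show that much more can be removed by perturbations which are small only in the first derivatives.

* In every dimension and signature, all points of Levi corank two or more can be removed, with no loss of Andreotti–Grauert convexity (Theorem 1.1.1). The corank and the degree of approximation are both optimal.
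* If the Levi form has at most one nonpositive eigenvalue, all degeneracies can be made generic (Theorem 1.2.1). This applies to every compact cooriented hypersurface in a complex surface.
* A domain in $\mathbb C^N$, $N\ge3$, can be isotoped to have a boundary of this kind exactly when it can be built from handles of index at most $N+1$ (Theorem 1.2.2). Eliashberg's theorem [El] is the corresponding statement for index $N$ and nondegenerate boundaries.

We do not settle whether all degeneracies can be made generic in arbitrary signature; see Remark 1.2.4.

The results are analogous to the simplification of singularities of smooth maps and Lagrangian fronts ([EM], [A]). Here the perturbation is a single real function, and the hypersurface must remain smooth and embedded.

Several of our tools are borrowed. The figure-eight profile in §3 comes from Thurston's corrugations. The use of a periodic profile was suggested by constructions of surfaces without umbilical points; for the CR version of that problem, see [U]. Lemma 5.1 uses a twisting device familiar in contact topology (cf. [B], [Gr]), and Proposition 5.2 is a variant of Gromov's theorem on totally real embeddings [Gr]. Complex points of codimension two submanifolds were cancelled, without a pseudoconvexity constraint, in [S].

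The results are stated in §1. In §2 we break the set of points that are not strictly pseudoconvex into small pieces, and in §3 we construct the periodic functions to be placed on these pieces. We show in §4 that rounding a concave edge produces generic degeneracies, and §5 provides the isotopies that put such edges in position. The theorems are proved in §§6–8.

## 1. Hypersurfaces with the simplest Levi degeneracies

### 1.1. The general case

Let $X$ be a complex manifold of dimension $n+1\geq2$, and let $M\subset X$ be a smooth compact cooriented real hypersurface without boundary. We say that $M$ satisfies $(C_q)$ if its Levi form has at least $n-q$ positive eigenvalues at every point. Thus $(C_0)$ is strict pseudoconvexity, and $(C_n)$ always holds.

**Theorem 1.1.1.** *For every $\alpha<1$, the hypersurface $M$ can be approximated in the $C^{1,\alpha}$ topology by real-analytic hypersurfaces whose Levi form has rank at least $n-1$ at every point. If $M$ satisfies $(C_q)$, they can be chosen to satisfy $(C_q)$.*

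**Remark 1.1.2.** The rank cannot be raised to $n$, as noted in §0. For $n\ge2$, one also cannot replace $C^{1,\alpha}$ by $C^2$. Suppose that $M$ contains the germ
$$
\operatorname{Im}w=\operatorname{Re}(z_1^2\bar z_2)+|z_1|^2\operatorname{Re}z_2+(\operatorname{Im}z_2)^3+\sum_{j\ge3}|z_j|^2 .
$$
The upper $2\times2$ block of its Levi matrix has entries $\operatorname{Re}z_2$, $z_1+\frac12\bar z_1$ and $\frac32\operatorname{Im}z_2$. This block is a real linear isomorphism from $\mathbb C^2$ onto the Hermitian $2\times2$ matrices. For a $C^2$-close hypersurface, the corresponding Schur complement is uniformly close to this map. It therefore has a zero, by degree theory.

### 1.2. The semidefinite case

If $M$ satisfies $(C_1)$, its Levi form is semidefinite of rank $n-1$ at each degenerate point.

**Theorem 1.2.1.** *If $M$ satisfies $(C_1)$, then it can be approximated in the $C^1$ topology by real-analytic hypersurfaces which satisfy $(C_1)$ and have only generic Levi degeneracies. In particular, this holds for every $M$ when $n=1$.*

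At every point of these hypersurfaces, the equivalence problem is solved by [CM] or by the semidefinite case of [E] and [KZ]. The next theorem identifies their isotopy classes.

**Theorem 1.2.2.** *Let $\Omega\subset\mathbb C^N$, $N\ge3$, be a bounded domain with smooth connected boundary. The following are equivalent.*

1. *$\overline\Omega$ has a handle decomposition with all indices at most $N+1$.*
2. *The pair $(\overline\Omega,\partial\Omega)$ is $(N-2)$-connected.*
3. *$\Omega$ is isotopic to a domain whose boundary is real-analytic, satisfies $(C_1)$, and has only generic Levi degeneracies.*

*If $N\ge4$, they are also equivalent to the following.*

4. *$\Omega$ is isotopic to a domain all of whose Levi degenerate boundary points are generic and semidefinite.*

In $\mathbb C^3$, condition (2) says that $\pi_1(\partial\Omega)\to\pi_1(\overline\Omega)$ is onto. In higher dimensions we obtain the following.

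**Corollary 1.2.3.** *Every compact $(N-3)$-connected hypersurface in $\mathbb C^N$, $N\ge4$, is isotopic to a real-analytic one with only generic semidefinite Levi degeneracies. In particular, this holds for every compact simply connected hypersurface in $\mathbb C^4$.*

**Remark 1.2.4.** When $N\geq 4$ and handles of index greater than $N+1$ are needed, generic semidefinite degeneracies cannot suffice. Theorem 1.1.1 still reduces the corank to one. Whether generic degeneracies of all signatures then suffice is left open.

All the properties of the Levi form asserted above are open in the $C^3$ topology, and a smooth defining function can be approximated by real-analytic ones. It is therefore enough to construct smooth hypersurfaces.

## 2. Oscillating perturbations of the Levi form

Fix a collar $M\times(-1,1)\subset X$ whose second coordinate $r$ defines the coorientation, and fix a Hermitian metric on $X$. Functions on $M$ are extended to be independent of $r$. Write $H=T^{1,0}M$, and let $L$ be the Levi form, that is, the complex Hessian of $r$ on $H$.

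For a $C^1$-small function $u$ on $M$, put $M_u=\{r+u=0\}$. We identify $M_u$ with $M$ by projection. We identify $T^{1,0}M_u$ with $H$ by isomorphisms which depend smoothly on the $1$-jet of $u$ and equal the identity at the zero jet. The complex Hessian of $r+u$ then gives a Hermitian form $L_u$ on $H$. For a real function $x$, the form $\partial x$ gives a linear form $\partial_ux$ on $H$. We omit the index when $u=0$.

**Lemma 2.1.** *Let $x:M\to\mathbb R^d$ be smooth. Let $V(p,y)$ be a real function on $M\times\mathbb R^d$ which is bounded with all its derivatives, and put $w(p)=\epsilon^2V(p,x(p)/\epsilon)$. Then $w\to0$ in $C^{1,\alpha}$ as $\epsilon\to0$, and for fixed $u$,*
$$
L_{u+w}=L_u+\sum_{j,k}V_{y_jy_k}(p,x/\epsilon)\,\partial_ux_j\,\overline{\partial_ux_k}+O(\epsilon).\tag{2.2}
$$

*Proof.* The $1$-jet of $w$ is $O(\epsilon)$, and its Hessian is $\sum V_{y_jy_k}dx_j\,dx_k+O(\epsilon)$, which is bounded. The first assertion follows by interpolation. The second follows because $L_u$ is affine in the second derivatives of $u$, with coefficients that are smooth in its $1$-jet. ∎

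The functions $x_j$ need only be defined near the points where $V$ depends on $y_j$.

Call a compact set *$\delta$-small* if it is a finite disjoint union of compact sets of diameter less than $\delta$.

**Lemma 2.3.** *Given $\delta,c>0$, there is an arbitrarily $C^{1,\alpha}$-small function $u$ such that $L_u\ge L-c$ and the set where $L_u$ is not positive definite is $\delta$-small.*

*Proof.* Let $B_k(u)$ be the compact set where $L_u$ has fewer than $k$ positive eigenvalues. Then $B_0(0)$ is empty. Suppose that $B_k(u)$ is $\delta$-small, with $k<n$. We shall find an arbitrarily small $w$ such that $L_{u+w}\ge L_u-c/n$ and $B_{k+1}(u+w)$ is $\delta$-small. The lemma then follows in $n$ steps.

Cover $B_k(u)$ by finitely many disjoint open sets $G_i$ of diameter less than $\delta$. At a point outside the $G_i$, consider the real covectors $dx$ such that
$$
\partial_ux\ne0,\quad\text{and $L_u$ has at least $k$ positive eigenvalues on }\ker\partial_ux .
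$$
They form a nonempty open set, which therefore contains a basis. Hence the complement of the $G_i$ is covered by finitely many open coordinate cubes $Q_j$ of diameter less than $\delta$, all of whose coordinates have this property on $\overline{Q_j}$.

Each closed face $F$ of these cubes lies in the zero set of a translated coordinate $x_F$. Choose $T$ so large that $L_u+T|\partial_ux_F|^2$ has at least $k+1$ positive eigenvalues on $F$, for every $F$. Take cutoff functions $0\le\chi_F\le1$ which equal $1$ on $F$. Given $\eta>0$, take $\beta\in C_0^\infty(\mathbb R)$ with $\beta''(0)=1$ and $\beta''\ge-\eta$. Put
$$
w=\epsilon^2T\sum_F\chi_F\,\beta(x_F/\epsilon).
$$
Choose first $\eta$ and then $\epsilon$ small. By (2.2), $L_{u+w}\ge L_u-c/n$, and $B=B_{k+1}(u+w)$ misses every face.

Thus each $B\cap Q_j$ is open and closed in $B$. The rest of $B$ is compact and lies in the disjoint union of the $G_i$. So $B$ is $\delta$-small. ∎

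**Proposition 2.4.** *Suppose that $M$ satisfies $(C_q)$, with $q\ge1$. After an arbitrarily $C^{1,\alpha}$-small perturbation of $M$, there are finitely many disjoint open sets $U_i\subset M$ and compact sets $K_i\subset U_i$ with the following properties.*

(a) *$M$ is strictly pseudoconvex outside the $K_i$.*

(b) *Each $\overline{U_i}$ lies in a coordinate ball carrying real functions $x_1,\dots,x_q$ such that $\partial x_1,\dots,\partial x_q$ are independent on $H$, and $L$ is positive definite on their common kernel.*

(c) *If $n=1$, this ball has coordinates $(z,t)\in\mathbb C\times\mathbb R$, where $z$ is the restriction of a holomorphic function and $\partial z\neq0$ on $H$.*

*Proof.* Cover the original $M$ by finitely many balls on whose closures such functions exist. Apply Lemma 2.3 with $\delta$ less than a Lebesgue number of the cover. If $c$ and $\|u\|_{C^1}$ are small, the properties in (b) and (c) persist on $M_u$. Take for the $K_i$ the pieces given by the lemma, and for the $U_i$ small neighborhoods of them. ∎

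## 3. Periodic functions with Hessians of corank at most one

We write $\mathbb T^q=(\mathbb R/2\pi\mathbb Z)^q$, and $\phi''$ for the real Hessian matrix of $\phi$.

**Lemma 3.1.** *Let $\mathcal A$ be a nonempty compact set of positive definite Hermitian $q\times q$ matrices. There are numbers $c_s$ and real functions $\phi_s\in C^\infty(\mathbb T^q)$, depending smoothly on $s\in[0,1]$, such that*
$$
c_0=1,\qquad\phi_0=0,\qquad c_s>0\ \text{ for }s<1,\qquad c_1=0,
$$
*and $c_sA+\phi_s''(y)$ has corank at most one for all $A\in\mathcal A$, all $s$ and all $y$.*

*Proof.* We prove a stronger statement by induction on $q$: there are also real functions $\gamma_s\in C^\infty(\mathbb T^q)$, with $\gamma_0=0$, such that the map
$$
\mathbb C^q\ni v\mapsto\big((c_sA+\phi_s''(y))v,\ d\gamma_s(y)v\big)\tag{3.2}
$$
is always injective. Piecewise smooth dependence on $s$ suffices, since the path can be reparametrized. For $q=0$, take $c_s=1-s$.

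Let $(c_s,\phi_s,\gamma_s)$ be such a path for the upper left $(q-1)\times(q-1)$ blocks $A'$ of the matrices in $\mathcal A$. Put
$$
\Phi(\sigma,g)=-\tfrac12\cos2\sigma-g\cos\sigma,\qquad\Gamma(\sigma,g)=\cos\sigma+2g\cos2\sigma .
$$
At $g=0$ we have
$$
\Phi_{\sigma\sigma}\Gamma_g-\Phi_{\sigma g}\Gamma_\sigma=4\cos^22\sigma+\sin^2\sigma>0 .\tag{3.3}
$$
After multiplying $\gamma_s$ by a small constant, this determinant is positive for all values $g$ of $\gamma_s$. Write $y=(y',t)$. For a large integer $m$, define
$$
\tilde\phi_s=\phi_s(y')+m^{-1}\Phi(m^2t,\gamma_s(y')),\qquad\tilde\gamma_s=\Gamma(m^2t,\gamma_s(y')).
$$
In the map (3.2) for these functions, substitute $v=(v',\omega/m^2)$ and divide the $q$-th component by $m$. Up to an operator of norm $O(1/m)$, the result is
$$
(v',\omega)\mapsto\Big((c_sA'+\phi_s'')v',\ \ \Phi_{\sigma\sigma}\omega+\Phi_{\sigma g}\,d\gamma_s v',\ \ \Gamma_\sigma\omega+\Gamma_g\,d\gamma_sv'\Big).
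$$
If this vanishes, then $\omega=d\gamma_sv'=0$ by (3.3), and so $v'=0$ by the induction hypothesis. The parameters $(A,s,y',\sigma)$ range over a compact set. Hence (3.2) is injective along the path $(c_s,\tilde\phi_s,\tilde\gamma_s)$ when $m$ is large.

It remains to join $(1,0,0)$ to the initial point of this path, which is
$$
\Big(1,\ -\frac1{2m}\cos2m^2t,\ \cos m^2t\Big).
$$
First follow $(1,0,\tau\tilde\gamma_0)$, $0\le\tau\le1$. Here the matrix in (3.2) is $A$, which is invertible. Then follow $(1,\tau\tilde\phi_0,\tilde\gamma_0)$. Here the matrix is $A$ with $2\tau m^3\cos2m^2t$ added to its last diagonal entry. Since $A>0$, a nonzero null vector $v$ requires $v_q\ne0$ and $\cos2m^2t<0$. Then $\sin m^2t\ne0$, so that $d\tilde\gamma_0v\ne0$. ∎

## 4. Creased hypersurfaces

We call a compact cooriented topological hypersurface *creased* if it is smooth and strictly pseudoconvex outside a compact submanifold $S\subset X$ of codimension two without boundary, and near $S$ has a defining function $\min(\rho_1,\rho_2)$ with the following properties:

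* $S=\{\rho_1=\rho_2=0\}$, and $\partial\rho_1\wedge\partial\rho_2\ne0$ on $S$;
* the smooth hypersurfaces $\{\rho_j=0\}$ are strictly pseudoconvex along $S$.

**Lemma 4.1.** *A creased hypersurface can be smoothed, in an arbitrarily small neighborhood of $S$, to one which satisfies $(C_1)$ and has only generic Levi degeneracies. The conormals of the smoothed part are nonnegative combinations of $d\rho_1$ and $d\rho_2$.*

*Proof.* Replacing $\rho_j$ by $e^{C\rho_j}-1$, we may assume that both functions are strictly plurisubharmonic near $S$. Put $\tau=(\rho_1+\rho_2)/2$ and $\sigma=(\rho_1-\rho_2)/2$, so that $\min(\rho_1,\rho_2)=\tau-|\sigma|$.

Let $\mu$ be the smooth even function which equals $|s|$ for $|s|\ge1$ and has $\mu''=\text{const}\cdot e^{-1/(1-s^2)}$ on $(-1,1)$. Note that $|\mu'''|\ge\mu''$ near $s=\pm1$. We use the defining function
$$
\rho=\tau-\epsilon\mu(\sigma/\epsilon).
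$$

For a point $p$ near $S$ and $|t|\le1$, let $H_{p,t}=\ker(\partial\tau-t\,\partial\sigma)$. Let $A_{p,t}$ be the complex Hessian of $\tau-t\sigma$ on this space. It is positive definite, and $\partial\sigma\ne0$ on $H_{p,t}$. Let $v\in H_{p,t}$ be the vector which is $A_{p,t}$-orthogonal to $H_{p,t}\cap\ker\partial\sigma$ and has $\partial\sigma(v)=1$. Then $a(p,t)=A_{p,t}(v,v)$ is smooth, positive and independent of $\epsilon$.

The Levi form of $\{\rho=0\}$ is
$$
A_{p,t}-\epsilon^{-1}\mu''\,|\partial\sigma|^2\quad\text{on }H_{p,t},\qquad t=\mu'(\sigma/\epsilon).
$$
It is positive on $\ker\partial\sigma$, which gives $(C_1)$, and $v$ is Levi orthogonal to this hyperplane. The Levi determinant is therefore a positive multiple of
$$
\lambda=a(p,\mu')-\epsilon^{-1}\mu'' .
$$

Where $\lambda=0$, the vector $v$ spans the null space and $\mu''=\epsilon a$. For small $\epsilon$, this forces $|\sigma/\epsilon|$ to be close to $1$, so that $|\mu'''|\ge\epsilon a$. At such a point,
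$$
d\lambda(v+\bar v)=O(1)+O(\mu''/\epsilon)-2\epsilon^{-2}\mu''' .
$$
The first two terms are bounded, and the last has modulus at least $2a/\epsilon$. So the degeneracy is generic when $\epsilon$ is small. ∎

## 5. Isotopies along a strictly pseudoconvex hypersurface

**Lemma 5.1.** *Let $\theta$ be a contact form on a manifold of dimension $2n+1\ge5$. Let $\theta_t$, $0\le t\le1$, be a path of nowhere vanishing $1$-forms, equal to $\theta$ for $t=0$ and outside a compact set. Then there is a compactly supported isotopy $h_t$, with $h_0=\mathrm{id}$, such that $h_t^*\theta$ is as $C^0$-close to $\theta_t$ as we please, for all $t$.*

*Proof.* We first treat one elementary step. Let $\alpha$ be a contact form, let $\ell$ be a function with $\alpha\wedge d\ell\ne0$ on a closed ball, and let $a$ be a function supported in the interior of the ball. We construct an isotopy $k_\tau$, $0\le\tau\le1$, with $k_\tau^*\alpha$ arbitrarily close to $\alpha+\tau a\,d\ell$.

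On $\ker\alpha\cap\ker d\ell$, the form $d\alpha$ has constant rank $2n-2\ge2$. Since the ball is contractible, this bundle has sections $A,B$ with $d\alpha(A,B)=1$. After multiplying them by $a$ and by a cutoff function respectively, they have compact support and $d\alpha(A,B)=a$.

Let $\varphi(s,\sigma,\cdot)$ be the time $s$ flow of $V_\sigma=A\cos\sigma+B\sin\sigma$. We have $\alpha(\partial_s\varphi)=0$ and $\partial_\sigma\varphi=s\,\partial_\sigma V_\sigma+O(s^2)$. Hence
$$
\partial_s\big(\alpha(\partial_\sigma\varphi)\big)=d\alpha(\partial_s\varphi,\partial_\sigma\varphi)=sa+O(s^2).
$$
These flows preserve $\ell$. The map $k(p)=\varphi(s,m\ell(p),p)$ is therefore the time $s$ flow of the vector field $V_{m\ell}$, and
$$
k^*\alpha=\alpha+O(s)+m\big(\tfrac12s^2a+O(s^3)\big)\,d\ell .
$$
Taking $s=\sqrt{2\tau/m}$ and $m$ large gives $k_\tau$.

Now fix $t_0$. Cover the given compact set by finitely many coordinate balls on whose closures each coordinate differential is independent of $\theta_{t_0}$. This independence persists for all forms near $\theta_{t_0}$. By a partition of unity, every small increment of the path near $t_0$ is a sum of a bounded number of small terms $a\,d\ell$, where $\ell$ is one of these coordinates.

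By compactness of $[0,1]$, the path $\theta_t$ is thus uniformly approximated by a polygonal path made of elementary steps. We realize these steps in turn. If $h$ is the diffeomorphism already obtained, we apply the construction above to the contact form $\alpha=h^*\theta$ and continue with $h\circ k_\tau$. There are finitely many steps, and each error is arbitrarily small. ∎

In the next proof we use the basic lemma of convex integration ([Gr, §2.4], [EM, Ch. 17]) in the following form. Let $\mathcal O$ be an open subset of a vector bundle, and let $V$ be a section of $\mathcal O$. Assume that each fiber $\mathcal O_p$ is connected and contains $0$ in its convex hull. Then there is a smooth family of loops $v(p,\cdot):\mathbb T\to\mathcal O_p$ with mean value zero. If $V$ vanishes near a closed set, then $v$ can be taken to vanish near that set.

**Proposition 5.2.** *Let $W\subset\mathbb C^N$, $N\ge3$, be a compact region with smooth strictly pseudoconvex boundary $M$. Let $P$ be a closed $N$-manifold, and let $C\cong P\times[0,1]$ be embedded in $\mathbb C^N$, transversally to $M$, with $C\cap W=\partial C$. Let $F$ be the field of tangent planes to the slices $P\times\{s\}$, and assume that its Gauss map $C\to\mathrm{Gr}_N(\mathbb R^{2N})$ is null-homotopic. Then an isotopy of $\mathbb C^N$ preserving $W$ makes all the slices totally real.*

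*Proof.* Let $r$ be a defining function for $W$. We regard $\partial r$ as a complex linear form on $\mathbb C^N$. Then $\theta=\operatorname{Im}\partial r|_{TM}$ is a contact form. All matrix-valued functions below are defined on $\mathbb C^N$ and equal the identity outside a compact set. All paths of such functions start at the identity.

*Step 1. After an isotopy preserving $W$, there is a path $g_t$ with values in $GL(2N,\mathbb R)$ such that $g_1F$ is totally real and $\partial r\circ g_t=\partial r$ on a neighborhood $\mathcal N$ of $M$.*

By the hypothesis and homotopy lifting, there is a path $G_t$ with $G_1F$ totally real. The group $GL(N,\mathbb C)$ acts transitively on nonzero real covectors. Multiplying $G_t$ on the left by a path with values in this group, we may therefore assume that $dr\circ G_t=dr$ on $M$.

Apply Lemma 5.1 to the forms $\theta\circ G_t$ on $M$. After a small change of $G_t$, which keeps $G_1F$ totally real, we have $h_t^*\theta=\theta\circ G_t$ exactly. Extend $h_t$ to a compactly supported isotopy of $\mathbb C^N$ which preserves $r$ near $M$. Choose a path $\Pi_t$ with values in $GL(N,\mathbb C)$ such that $\partial r_{h_t(p)}\circ\Pi_t(p)=\partial r_p$ for $p\in M$.

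Put $D_t=\Pi_t^{-1}dh_t$. Along $M$ we have $dr\circ D_t=dr$ and $\theta\circ D_t=\theta\circ G_t$. Define
$$
g_t=\big(\Pi_1G_tD_t^{-1}\Pi_1^{-1}\big)\circ h_1^{-1}.
$$
Along $M$, this preserves $dr$ and $\theta$. Also, $g_1(dh_1F)=\Pi_1G_1F$ is totally real. We replace $C$ by $h_1(C)$.

Finally, take a vector field $\nu$ near $M$ with $\partial r(\nu)=1$. Add to $g_t$ the term
$$
\chi\,\nu\otimes(\partial r-\partial r\circ g_t),
$$
where $0\le\chi\le1$ equals $1$ near $M$ and is supported in a thin collar. At points of $M$ this term vanishes on $TM$ and has values in $TM$. Since $F\subset TM$ along $\partial C$, invertibility and the total reality of $g_1F$ persist if the collar is thin enough. This completes Step 1.

*Step 2. Factorization.* Let $\mathcal G$ be the group of functions $g$ with $\partial r\circ g=\partial r$ on $\mathcal N$. We use charts of two kinds.

* A chart of the first kind lies in $\mathcal N$ and has $r$ as a coordinate. On it we put $E=\ker\partial r$.
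* A chart of the second kind is disjoint from $M$. On it we put $E=T\mathbb C^N$.

In both cases $E$ is a complex bundle preserved by $\mathcal G$. Call an element $1+V\otimes d\ell$ of $\mathcal G$ *elementary* if $\ell$ is a coordinate of such a chart, $V$ is a section of $E$ with compact support in the chart, and $d\ell(V)>-1$.

Subdividing the path, we write $g_1$ as a product of elements $1+B\in\mathcal G$ with $B$ small. By a partition of unity, $B=\sum V_i'\otimes d\ell_i$, where each $V'_i$ is small, is supported in a chart, and has values in the image of $B$. If $B_i$ are the partial sums, then
$$
1+B_i=(1+B_{i-1})\big(1+(1+B_{i-1})^{-1}V_i'\otimes d\ell_i\big).
$$
So $g_1$ is a finite product of elementary factors.

*Step 3. Removal of one factor.* Suppose that $g(1+V\otimes d\ell)F$ is totally real, where $g\in\mathcal G$ and the second factor is elementary. We find an isotopy preserving $W$ after which $gF$ is totally real. Repeating this proves the proposition.

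For $p\in C$ in the chart, put
$$
\mathcal O_p=\{v\in E_p:\ d\ell(v)>-1,\ \ g(1+v\otimes d\ell)F_p\text{ is totally real}\}.
$$
Let $f_1,\dots,f_N$ be a basis of $F_p$. The complex determinant of the vectors $gf_j+d\ell(f_j)\,gv$ is a complex affine function of $gv\in E_p$, and it is nonzero at $v=V(p)$. Thus $\mathcal O_p$ is obtained from a convex neighborhood of $0$ by removing at most an affine subspace of real codimension two. It is connected, and its convex hull contains $0$.

We obtain loops $v(p,\sigma)\in\mathcal O_p$ with mean value zero and compact support in the chart. Extend them from $C$ to the chart, keeping compact support, mean value zero, values in $E$, and $d\ell(v)>-1$. This is possible because these conditions are convex. In the coordinates of the chart, define
$$
h_\tau(p)=p+\tau\epsilon\int_0^{\ell(p)/\epsilon}v(p,\sigma)\,d\sigma,\qquad0\le\tau\le1 .
$$
Then $dh_\tau=1+\tau\,v\otimes d\ell+O(\epsilon)$ is invertible for small $\epsilon$. So $h_\tau$ is a compactly supported local diffeomorphism of $\mathbb C^N$, and hence a diffeomorphism. It preserves $M$ by the choice of $E$. Finally, $g\,dh_1F$ is totally real for small $\epsilon$, because $v(p,\sigma)\in\mathcal O_p$ and $C\times\mathbb T$ is compact. ∎

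## 6. Proof of Theorem 1.1.1

There is nothing to prove for $q=0$. Let $q\ge1$, and assume that $M$ is as in Proposition 2.4. The sets $U_i$ are disjoint, so we may treat one pair $K\subset U$ at a time.

Over $U$, let $E$ be the common kernel of the $\partial x_j$. Since $L>0$ on $E$, the bundle $H$ is the direct sum of $E$ and its Levi orthogonal complement. On the complement, write
$$
L=\sum A_{jk}(p)\,\partial x_j\,\overline{\partial x_k}.
$$
The Hermitian matrix $A(p)$ is positive definite on $U\setminus K$.

Choose $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighborhood $U_0$ of $K$. Apply Lemma 3.1 to the compact set consisting of the identity and the matrices $A(p)$, $p\in\operatorname{supp}\chi\setminus U_0$.

Since $c_1=0$, the matrix $\phi_1''$ has corank at most one everywhere. This is an open condition. We can therefore fix $s_0<1$ such that $c_{s_0}A(p)+\phi_{s_0}''(y)$ has corank at most one for all $y$ and all $p\in\operatorname{supp}\chi$, including the points of $K$. Put
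$$
s(p)=s_0\chi(p),\qquad w(p)=\epsilon^2\,c_{s(p)}^{-1}\,\phi_{s(p)}\big(x(p)/\epsilon\big).
$$
This is a smooth function with compact support in $U$.

By (2.2), the form $L_w$ differs by $O(\epsilon)$ from the direct sum of $L|_E$ and the form with matrix
$$
c_{s(p)}^{-1}\big(c_{s(p)}A(p)+\phi''_{s(p)}(y)\big),\qquad y=x(p)/\epsilon .
$$
This matrix has corank at most one: on $U_0$ by the choice of $s_0$, and elsewhere by Lemma 3.1. The pair $(p,y)$ ranges over a compact set independent of $\epsilon$. So for small $\epsilon$, the form $L_w$ has rank at least $n-1$ and is positive on $E$. The latter property gives $(C_q)$. Since $w\to0$ in $C^{1,\alpha}$, the theorem follows. ∎

## 7. Proof of Theorem 1.2.1

We may assume that $M$ is as in Proposition 2.4, with $q=1$. We shall construct a function $u$ of arbitrarily small Lipschitz norm, and a smooth function $f$ on $M$ with regular zero set $Y$, such that:

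1. $u$ is smooth off $Y$, and near $Y$ it equals $u_0-a|f|$, with $u_0$ and $a\ge0$ smooth;
2. $L_u$ is positive definite off $Y$, and so are its one-sided limits on $Y$;
3. $\partial_{u_0}f\ne0$ on $Y$.

This suffices. For small $\delta>0$, the graph $M_{u-\delta|f|}$ is creased, with $\rho_{1,2}=r+u_0\pm(a+\delta)f$. Its smoothing by Lemma 4.1 is $C^1$-close to $M$.

We again work in one set $U=U_i$, and take $\chi\in C_0^\infty(U)$ nonnegative and sufficiently large on $K$.

**The case $n\ge2$.** Write $x=x_1$, and choose $\chi$ so that $L+\frac12\chi|\partial x|^2>0$ on $U$. Put
$$
u=\epsilon^2\chi\,\beta(x/\epsilon),\qquad\beta(s)=\tfrac14\sin^2s-|\sin s| .
$$
Off $\pi\mathbb Z$ we have $\beta''=\frac12+|\sin s|-\sin^2s\ge\frac12$. Applying (2.2) to the two smooth branches of $\beta$ gives (2) for small $\epsilon$, which we now fix. It remains to complete the level sets along which $u$ has a kink to a closed hypersurface satisfying (3).

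Choose a smoothly bounded open set $U'$ with $\operatorname{supp}\chi\subset U'\Subset U$, whose boundary is transverse to the levels $x\in\pi\epsilon\mathbb Z$. Take a function $f$ with regular value $0$ which equals $\sin(x/\epsilon)$ near $\overline{U'}$ and equals $1$ outside a compact subset of $U$. Then (1) holds, and (3) holds near $\overline{U'}$.

Let $\theta$ be a real form defining the complex tangent bundle of $M$. On $U\setminus\overline{U'}$ it is a contact form, and there (3) says that $df$ and $\theta$ are independent on $Y$. We modify $f$ in this set.

Trivialize $T^*M$ over the coordinate ball so that $dx$ and $\theta$ are the first two basis vectors $e_1,e_2$. Consider the Gauss map
$$
\nu=df/|df|:Y\to S^{2n}.
$$
On each component $Y'$ of $Y\setminus U'$, it sends a neighborhood of the boundary to $\{\pm e_1\}$, and so it has a degree.

By Hopf's formula, the Gauss map of the boundary of a compact region in $\mathbb R^{2n+1}$ has degree equal to the Euler characteristic of the region. Attaching a small trivial handle of index $1$ or $2$ to $\{f\le0\}$, near an interior point of $Y'$, thus changes the degree on $Y'$ by $-1$ or $+1$. It also keeps $Y'$ connected. In this way we make all the degrees zero.

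Let $I\subset S^{2n}$ be the half circle from $e_1$ to $-e_1$ through $e_3$. Since $I$ is contractible, Hopf's degree theorem gives a homotopy $\nu_t$ from $\nu$ to a map into $I$, fixed near $Y\cap\overline{U'}$. Write $\nu_t=R_t\nu$ with $R_t\in SO(2n+1)$ and $R_0=1$. Extend $R_t$ to $M$ so that it is the identity outside a compact subset of $U\setminus\overline{U'}$.

Put $\theta_t=R_t^{-1}\theta$. Since $\pm e_2\notin I$, the form $\theta_1$ is independent of $df$ along $Y$. By Lemma 5.1, so is $h^*\theta$, for some diffeomorphism $h$ supported in $U\setminus\overline{U'}$. Then $f\circ h^{-1}$ satisfies (1)–(3).

**The case $n=1$.** Lemma 5.1 is not available here, and we put the kinks on thin tubes instead. Let $V$ be a function on $\mathbb C$, periodic under $\mathbb Z[i]$, such that
$$
\Delta V=1-\sum_{\kappa\in\mathbb Z[i]}m_\kappa ,
$$
where $m_\kappa$ is the uniform probability measure on the circle $|y-\kappa|=\frac14$. It is smooth off these circles. Near each of them it differs from $-\frac1{4\pi}\big|\log(4|y-\kappa|)\big|$ by a smooth function.

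In the coordinates $(z,t)$ of Proposition 2.4(c), put $u=\epsilon^2\chi V(z/\epsilon)$. On each smooth piece, (2.2) gives
$$
L_u=L+\tfrac14\chi|\partial z|^2+O(\epsilon),
$$
which is positive for small $\epsilon$.

The kinks of $u$ lie on the lateral surfaces of finitely many disjoint compact cylinders
$$
\{|z-\epsilon\kappa|\le\epsilon/4,\ t_0\le t\le t_1\}\subset U .
$$
We choose these to protrude from $\operatorname{supp}\chi$ at both ends by a length independent of $\epsilon$. Their axes and lateral surfaces are transverse to the complex tangent planes, since $\partial/\partial t$ is.

Once this has been done in every $U_i$, the complement of the cylinders in $M_u$ is a contact $3$-manifold, in which the two ends of each cylinder can be joined by an arc. An arc which is positively transverse to the contact planes near its ends can be approximated, relative to its ends, by a positively transverse arc [Ge, §3.3]. So the axes extend to disjoint embedded closed transverse curves.

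Taper the protruding ends of each cylinder, with slope $O(\epsilon)$, and continue it as a very thin tube around the added arc. The boundaries of the resulting solid tori are disjoint, contain the kinks, and are transverse to the complex tangent planes. Their union $Y$, with any defining function $f$, satisfies (1)–(3). ∎

## 8. Proofs of Theorem 1.2.2 and Corollary 1.2.3

We use two published theorems.

* Eliashberg ([El]; see also [CE]): a compact smoothly bounded region in $\mathbb C^N$, $N\ge3$, built from handles of index at most $N$, is ambient isotopic to one with strictly pseudoconvex boundary.
* Wall [Wa]: if $Z$ is a compact connected $d$-manifold and $(Z,\partial Z)$ is $k$-connected, with $k\le d-4$, then $Z$ is built from a collar of $\partial Z$ by handles of index greater than $k$.

**(1) ⇔ (2).** Turned upside down, a decomposition as in (1) builds $\overline\Omega$ from its boundary by handles of index at least $N-1$. This implies (2). The converse is Wall's theorem.

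**(3) ⇒ (1).** Let $r$ be a defining function, and assume that $M=\partial\Omega$ satisfies $(C_1)$. For generic $b$, the function $\psi=|z-b|^2$ restricts to a Morse function on $M$. Its sublevel sets in $\overline\Omega$ acquire a $0$-handle at $b$, if $b\in\Omega$. They also acquire one handle at each point of $M$ where $d\psi=-c\,dr$ with $c>0$. There are no other changes.

The index of such a handle is the index of the real Hessian of $\psi+cr$ on $TM$. The complex Hessian of this function is positive on a complex subspace of $TM$ of dimension $N-2$. So the real Hessian has at least $N-2$ positive eigenvalues there, and the index is at most $(2N-1)-(N-2)=N+1$.

**(1) ⇒ (3).** Attach the handles $D^{N+1}\times D^{N-1}$ of index $N+1$ last. In the interior of each core $D^{N+1}$, take a standard copy of $S^1\times D^N$. Let $P$ be its boundary, and let $P\times[0,1]$ be an outer collar. Remove $P\times(0,1)\times D^{N-1}$ from each of these handles, and round the corners. Call the resulting region $W$, and let $C$ be the union of the collars.

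Each core has been cut into two pieces. One is $S^1\times D^N$. The other is a connected cobordism from $S^N$ to $P$, which needs no handle of top index. Hence $W$ is built from handles of index at most $N$. The region $\overline\Omega$ is recovered, up to isotopy, by adding to $W$ a tubular neighborhood of $C$, whose normal bundle is trivial.

The Gauss map $P\to S^N$ has degree $\chi(S^1\times D^N)=0$, and each handle is contractible. So the Gauss map of the slices of $C$ is null-homotopic. This property is preserved by ambient isotopies. By Eliashberg's theorem and Proposition 5.2, we may therefore assume that $\partial W$ is strictly pseudoconvex and that all slices of $C$ are totally real.

Near each component of $C$, choose a product neighborhood with fiber $P$ and projection $x=(x_1,\dots,x_N)$ to an open subset of $\mathbb R^N$, in which
$$
C=\{0\le x_1\le1,\ x_2=\dots=x_N=0\},\qquad W=\{x_1\le0\}\cup\{x_1\ge1\}.
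$$
The fibers near $C$ are totally real, which means that
$$
\partial x_1\wedge\dots\wedge\partial x_N\ne0 .\tag{8.1}
$$
For a large integer $m$, consider the chain of tubes
$$
T_k=\Big\{\big|x-\tfrac km e_1\big|\le\tfrac3{4m}\Big\},\qquad k=0,\dots,m .
$$
On $T_k$, the complex Hessian of $|x-\frac kme_1|^2$ is $2\sum|\partial x_j|^2+O(1/m)$. So each $T_k$ has strictly pseudoconvex boundary.

Only consecutive tubes meet, and only $T_0$ and $T_m$ meet $W$. The boundaries intersect transversally, along disjoint closed submanifolds. At each intersection, both defining functions can be taken to be functions of $x$, with differentials that are independent over $\mathbb R$. By (8.1), the $(1,0)$-parts of these differentials are independent over $\mathbb C$.

Thus the union of $W$ and all the tubes has creased boundary. The balls defining the $T_k$ together meet each hyperplane $x_1=s$, $0\le s\le1$, in a round disc centered on the axis. So after smoothing by Lemma 4.1, this union is isotopic to $W$ together with a tubular neighborhood of $C$, and hence to $\overline\Omega$. This proves (3).

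**(3) ⇔ (4) for $N\ge4$.** Clearly (3) implies (4). Conversely, suppose that all Levi degeneracies of $\partial\Omega$ are generic and semidefinite. The set where the Levi form has at least $N-2$ positive eigenvalues is open, and it contains a point farthest from the origin.

At a limit point of this set, there is at most one negative eigenvalue. If the Levi form is nondegenerate there, the point belongs to the set. Otherwise the form is semidefinite of rank $N-2\ge2$, so it is positive semidefinite, and the point again belongs to the set. Since $\partial\Omega$ is connected, $(C_1)$ holds. This completes the proof of Theorem 1.2.2. ∎

*Proof of Corollary 1.2.3.* The hypersurface $M$ divides $S^{2N}$ into two compact regions $\overline\Omega$ and $\Omega'$. Both are simply connected, by van Kampen's theorem. By the Mayer–Vietoris sequence, $\tilde H_j(\Omega')=0$ for $j\le N-3$. Therefore
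$$
H_j(\overline\Omega,M)\cong H_j(S^{2N},\Omega')=0\qquad\text{for }j\le N-2 .
$$
The relative Hurewicz theorem gives condition (2) of Theorem 1.2.2. ∎
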